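\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathrm T}
\newcommand{\Isom}{\mathrm{Isom}^+\mathbb E}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\pt}[1]{\par\medskip{\bf #1}}
\newcommand{\done}{~$_\blacksquare$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Boundaries of polyhedra are isotropic:}
\centerline{\Large\bf a proof by summation over edges}

\vskip20pt

{\footnotesize
\centerline{\bf Abstract}
\smallskip

We give a short proof of the theorem of Anan$'$in and Korshunov, conjectured by Agol, that the Kapovich--Millson form vanishes on the boundaries of the isometric realizations of an orientable polyhedral surface. One more paragraph of linear algebra shows that the infinitesimal deformations of any polyhedral disk induce a Lagrangian space of deformations of its boundary. Their Lagrangian theorem for generic disks follows, with no use of the rigidity theory of closed polyhedra.\par}

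\vskip15pt

\sect{1.~Introduction}

Closed polygons in $\mathbb R^3$ with prescribed side lengths, taken up to rigid motions, form a space whose smooth part is symplectic (Kapovich--Millson \cite{KM}, Klyachko \cite{Kl}). A triangulated surface with one boundary component and prescribed edge lengths determines a map $\delta$ to this space, which assigns to an isometric realization of the surface its boundary.

Anan$'$in and Korshunov \cite{AK} confirmed a conjecture of Agol by showing that $\delta$ is isotropic for every orientable surface. They also showed that its image is Lagrangian for a generic disk. Their proof of isotropy is an induction: triangles are collapsed one by one, and at each step the deformation spaces of two different complexes and the forms on two different polygon spaces are compared. Miranda \cite{Mi} carried the same induction over to surfaces with several boundary components. The proof of the Lagrangian property in \cite{AK} combines a dimension count and a transversality argument with Gluck's generic rigidity theorem \cite{Gl}, which in turn rests on Steinitz's theorem and the infinitesimal rigidity of convex polyhedra.

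The purpose of this note is to prove both theorems directly. The symplectic form is a sum over the boundary edges, but its summand makes sense on every oriented edge of the surface. The sum over {\it all\/} oriented edges is zero because the summand is odd. The three edges of a triangle contribute zero because a triangle is rigid. So the boundary contributes zero, and this is the isotropy (Theorem 4.2).

These two cancellations occur on subspaces of half dimension. Passing to orthogonal complements therefore gives co-isotropy as well (Proposition 5.1). For a disk this holds for every metric and at every realization, which is more than \cite{AK} asserts. Genericity is needed only to make the space of realizations smooth (Theorem 5.5). The same summation produces the non-orientable counterexample predicted in \cite[Conjecture 4.5]{AK}.

The ingredients have earlier sources. The rigidity of a triangle, the cancellation of opposite edges, and the identity (3.1.2) below all appear inside the induction of \cite{AK}. Up to a factor of $2$, our summand is the closed discrete $1$-form that Cheng, Kamp, Feng, Sun, Bertoldi, and Rocklin \cite[Supplement, \S1.5]{Ch} attach to two infinitesimal motions of a periodic origami. They use it to rederive a relation between stretching and bending, found and interpreted symplectically in \cite{Su}. Treating triangles as Lagrangian manifolds is customary in the semiclassical theory of $6j$-symbols, see \cite{HHKL}. The proof of Proposition 5.1 is the standard argument that a linear symplectic reduction of a Lagrangian subspace is Lagrangian \cite{We}. Our contribution is to apply these ideas to $\delta$, where they replace both the induction and Gluck's theorem. No result of these works is assumed below.

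\sect{2.~Polygons, polyhedra, and the boundary map}

We keep the generality and most of the notation of \cite{AK}. Throughout, $\E$ is the oriented euclidean $3$-space, and also the group of its translations. We put $G:=\mathrm{SO}(3)$.

\pt{2.1.~Graph-surfaces.} A {\it graph-surface\/} is a finite simplicial complex $S$ in a closed connected PL surface $\hat S$ whose complement $D$ is an open disk. The main example is a triangulated surface with one boundary circle, but edges lying in no triangle are allowed. We write $V$, $E$, $T$ for the sets of vertices, {\it oriented\/} edges, and triangles, and $-e$ for the edge $e$ reversed. The {\it boundary\/} of $S$ is the closed path $g_1,\dots,g_k\in E$ that goes once around $D$. It runs along an edge once for each side of that edge facing $D$.

Suppose that $\hat S$ is oriented. Direct the boundary so that $D$ lies on its left, and let $\partial t$ be the set of the three oriented edges that have the triangle $t$ on their left. On the left of any oriented edge there is either one triangle or $D$. Hence $g_1,\dots,g_k$ are distinct elements of $E$, and
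$$E=\{g_1,\dots,g_k\}\sqcup\bigsqcup_{t\in T}\partial t.\leqno{\mathbf{(2.1.1)}}$$

\pt{2.2.~Polyhedra.} A {\it sample polyhedron\/} is a graph-surface with positive lengths $\ell(e)=\ell(-e)$ that satisfy the strict triangle inequalities on each triangle. Its realizations form the space $\E^S$ of maps $u:V\to\E$ such that $|u(w)-u(v)|^2=\ell(vw)^2$ for all edges $vw$. Up to translation, $u$ is determined by its edge vectors $q(vw):=u(w)-u(v)$, so we regard points of $\E^S/\E$ as maps $q:E\to\E$.

Linearizing the equations, we see that the Zariski tangent space $\T_q(\E^S/\E)$ consists of the maps $s(vw)=\dot u(w)-\dot u(v)$, where $\dot u:V\to\E$, such that $s(e)\perp q(e)$ for all $e$. It is contained in the space $Z_q$ of all maps $s:E\to\E$ with
$$s(e)\perp q(e),\qquad s(-e)=-s(e),\qquad\sum_{e\in\partial t}s(e)=0\leqno{\mathbf{(2.2.1)}}$$
for all edges $e$ and triangles $t$. If $S$ is a disk, then $\T_q(\E^S/\E)=Z_q$, since every $1$-cocycle on a disk is a coboundary.

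\pt{2.3.~Polygons.} A {\it sample polygon\/} $P$ is a cycle of oriented edges $F=\{f_1,\dots,f_k\}$ with positive lengths $\ell(f_j)$. The maps $p:F\to\E$ with $|p(f)|=\ell(f)$ form a product $\Pi$ of $k$ spheres, and $\T_p\Pi=\bigoplus_fp(f)^\perp$. The space $\E^P/\E$ of polygons up to translation is given in $\Pi$ by the equation $\sum_fp(f)=0$. Thus
$$\T_p(\E^P/\E)=\Big\{y\in\T_p\Pi\ \Big|\ \sum_fy(f)=0\Big\}.$$

\pt{2.4.~Boundary map.} Given a sample polyhedron $S$, let $P$ be the sample polygon with $\ell(f_j):=\ell(g_j)$, and put $\delta(f_j):=g_j$. The {\it boundary map\/} $\E^S/\E\to\E^P/\E$ is $q\mapsto q\circ\delta$, and its differential is $s\mapsto s\circ\delta$. It commutes with $G$, so it induces a map of {\it moduli spaces}
$$\E^S/\Isom\to\E^P/\Isom.$$
We denote both maps by $\delta$. As in \cite{AK}, the tangent space to a moduli space, at a singular point too, means the Zariski tangent space of 2.2 or 2.3 modulo the tangent space to the $G$-orbit. For polygons the latter is $\T_pGp=\{a\times p\mid a\in\E\}$, and similarly for polyhedra.

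\sect{3.~The symplectic form on the space of polygons}

\pt{3.1.~One edge.} For $0\ne p\in\E$, the plane $p^\perp$ carries the nondegenerate skew-symmetric form
$$\sigma_p(x,y):=\frac{\langle x\times y,p\rangle}{|p|^2}.$$
For all $x,y\in p^\perp$ and $a\in\E$ we have
$$\sigma_{-p}(-x,-y)=-\sigma_p(x,y),\leqno{\mathbf{(3.1.1)}}$$
$$\sigma_p(a\times p,y)=\langle a,y\rangle.\leqno{\mathbf{(3.1.2)}}$$
The first identity is clear. The second follows from $(a\times p)\times y=\langle a,y\rangle p-\langle p,y\rangle a=\langle a,y\rangle p$.

\pt{3.2.~The Kapovich--Millson form.} The symplectic form on $\Pi$ is
$$\omega_p(x,y):=\sum_{f\in F}\sigma_{p(f)}\big(x(f),y(f)\big),$$
see \cite{KM} and \cite[3.3]{AK}. Reversing the direction of the polygon only changes its sign, so the choice of direction in 2.1 is harmless. We write $B^\omega$ for the symplectic orthogonal complement of a subspace $B$. The subspace is {\it isotropic\/} if $B\subset B^\omega$. It is {\it Lagrangian\/} if $B=B^\omega$, that is, if it is isotropic and of half dimension.

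Let us recall how $\omega$ passes to the moduli space. Let $p\in\E^P/\E$. By (3.1.2), $\omega_p(a\times p,y)=\langle a,\sum_fy(f)\rangle$, whence $\T_p(\E^P/\E)=(\T_pGp)^\omega$. So $\omega_p$ induces a nondegenerate form on $\T_p(\E^P/\E)/\T_pGp$. If $p$ is not collinear, its stabilizer in $G$ is trivial and the planes $p(f)^\perp$ span $\E$. Therefore the noncollinear polygons form a manifold of dimension $2k-3$, and its quotient $M$ by $G$ is a symplectic manifold of dimension $2k-6$.

\sect{4.~Proof of isotropy}

\pt{4.1.~Lemma.} {\sl Let\/ $p_1,p_2,p_3\in\E$ be the side vectors of a nondegenerate triangle, $p_1+p_2+p_3=0$. The triples\/ $(x_1,x_2,x_3)$ with zero sum form a Lagrangian subspace of\/ $p_1^\perp\oplus p_2^\perp\oplus p_3^\perp$ with respect to\/ $\sigma_{p_1}+\sigma_{p_2}+\sigma_{p_3}$.}

\pt{Proof.} The planes $p_i^\perp$ span $\E$, so the subspace has dimension $6-3=3$. The linear map $a\mapsto(a\times p_i)_i$ from $\E$ to this subspace is injective, as the $p_i$ are not collinear. Hence it is onto. For any triple $(y_i)_i$ in the subspace, (3.1.2) gives
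$\sum_i\sigma_{p_i}(a\times p_i,y_i)=\langle a,y_1+y_2+y_3\rangle=0$.\done

\pt{4.2.~Theorem {\rm(\cite[Theorem 4.3]{AK})}.} {\sl Let\/ $S$ be a sample polyhedron in an orientable surface\/ $\hat S$. Then
$$\omega_{q\circ\delta}(s\circ\delta,s'\circ\delta)=0$$
for all\/ $q\in\E^S/\E$ and all\/ $s,s'\in Z_q$, in particular for all Zariski tangent vectors at\/ $q$. Thus\/ $\delta:\E^S/\Isom\to\E^P/\Isom$ is isotropic.}

\pt{Proof.} For $e\in E$ put $\alpha(e):=\sigma_{q(e)}\big(s(e),s'(e)\big)$. We have $\alpha(-e)=-\alpha(e)$ by (3.1.1), and $\sum_{e\in\partial t}\alpha(e)=0$ for every triangle $t$ by Lemma 4.1. Hence, by (2.1.1),
$$0=\sum_{e\in E}\alpha(e)=\sum_{j=1}^k\alpha(g_j)+\sum_{t\in T}\,\sum_{e\in\partial t}\alpha(e)=\omega_{q\circ\delta}(s\circ\delta,s'\circ\delta).\ \ _\blacksquare$$

\pt{4.3.~Remark.} The partition (2.1.1) persists when $D$ consists of several disks and the $g_j$ run through all their boundaries. So the same line proves Miranda's extension \cite{Mi}.

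\pt{4.4.~Remark.} The theorem fails for a M\"obius band, which confirms \cite[Conjecture 4.5]{AK}. The oriented triangles
$$v_iv_{i+1}b_i,\qquad v_ib_ic_i,\qquad v_ic_ib_{i-1}\qquad(i\in\mathbb Z/8)$$
form an annulus. Identifying $v_{i+4}$ with $v_i$ turns it into a M\"obius band $S\subset\mathbb{RP}^2$ with core $Q=v_1v_2v_3v_4$. Its boundary $P$ consists of the edges $b_ic_i$ and $c_ib_{i-1}$. The boundaries of the $24$ triangles add up to the chain $P+2Q$.

Place the $20$ vertices in $\E$ with no four coplanar, and let $\ell$ be the resulting lengths. By 3.2, the quadrilateral $Q$ has two infinitesimal deformations on which its form does not vanish. Extend each of them to $S$ by choosing velocities first for all $b_i$ and then for all $c_i$. This is possible because each new vertex is joined to at most three earlier ones, by linearly independent edges. The function $\alpha$ of the two extensions is still odd and sums to zero around each triangle. Therefore $\sum_{e\in P}\alpha(e)=-2\sum_{e\in Q}\alpha(e)\ne0$.

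\sect{5.~Co-isotropy of the boundary map}

\pt{5.1.~Proposition.} {\sl Let\/ $\hat S$ be orientable and let\/ $q\in\E^S/\E$. Then\/ $L:=\{s\circ\delta\mid s\in Z_q\}$ is a Lagrangian subspace of\/ $\T_{q\circ\delta}\Pi$. In particular, $\dim L=k$.}

\pt{Proof.} Equip $W:=\bigoplus_{e\in E}q(e)^\perp$ with the symplectic form $\sum_e\sigma_{q(e)}$. The partition (2.1.1) splits $W$ into an orthogonal sum $W_F\oplus W_T$, where $W_F=\T_{q\circ\delta}\Pi$, and $L$ is the projection of $Z_q$ to $W_F$.

The subspace $A:=\{s\in W\mid s(-e)=-s(e)\text{ for all }e\}$ has half dimension and is isotropic by (3.1.1), so $A^\omega=A$. The subspace $N\subset W_T$ of elements with zero sum on each $\partial t$ is Lagrangian in $W_T$ by Lemma 4.1, so $(W_F\oplus N)^\omega=N$. Conditions (2.2.1) say that
$$Z_q=A\cap(W_F\oplus N),\qquad\text{whence}\qquad Z_q^\omega=A+N.$$
Let $y\in W_F$ be orthogonal to $L$. Then it is orthogonal to $Z_q$, so $y=s+n$ with $s\in A$ and $n\in N$. The element $s=y-n$ lies in $A\cap(W_F\oplus N)=Z_q$ and projects to $y$. Hence $y\in L$. Thus $L$ contains its orthogonal complement in $W_F$, and Theorem 4.2 gives the opposite inclusion.\done

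\pt{5.2.~Corollary.} {\sl Let\/ $S$ be any sample polyhedron homeomorphic to a disk. At every point of\/ $\E^S/\Isom$, the image of\/ $d\delta$ is a Lagrangian subspace of the tangent space to\/ $\E^P/\Isom$. Its dimension is\/ $k-3$ whenever the boundary is not collinear.}

\pt{Proof.} Put $p:=q\circ\delta$. Since $\T_q(\E^S/\E)=Z_q$, the image in question is $L/\T_pGp$. It is its own orthogonal complement in $(\T_pGp)^\omega/\T_pGp$ by Proposition 5.1. For noncollinear $p$ we have $\dim\T_pGp=3$.\done

\medskip

It remains to pass from tangent spaces to sets.

\pt{5.3.~Semi-algebraic sets.} We use the following standard facts \cite[Chapters 2 and 9]{BCR} about a semi-algebraic set $X$ and a polynomial map $\varphi$.

\smallskip

\noindent$(i)$ The set $X$ is a finite disjoint union of smooth submanifolds. The points near which $X$ is itself a smooth submanifold form an open dense subset of $X$.

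\noindent$(ii)$ The set $\varphi(X)$ is semi-algebraic. If $\varphi$ has rank at most $m$ on every submanifold contained in $X$, then $\dim\varphi(X)\leqslant m$.

\smallskip

\noindent The last assertion follows from $(i)$ and Sard's theorem, since otherwise a projection of $\varphi(X)$ to $\mathbb R^{m+1}$ would have interior points.

\pt{5.4.~Definition.} Let $\rho$ send an arbitrary map $V\to\E$ to the list of its squared edge lengths, so that $\E^S=\rho^{-1}(\ell^2)$. Let $r$ be the maximal rank of $d\rho$. A realizable metric $\ell$ is {\it generic\/} if $d\rho$ has rank $r$ at every point of $\E^S$.

\smallskip

The image of $\rho$ has dimension $r$, while by 5.3\,$(ii)$ the image of the locus where the rank is less than $r$ has smaller dimension. So the generic metrics have full measure among the realizable ones. They include the generic metrics of \cite[5.9, 5.10]{AK}, which are chosen among the regular values of $\rho$ viewed as a map to the smooth $r$-dimensional part of its image.

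\pt{5.5.~Theorem {\rm(\cite[Theorem 5.13]{AK})}.} {\sl Let\/ $S$ be a disk with a generic metric. Then\/ $d\delta$ has rank\/ $k-3=\frac12\dim M$ on an open dense subset of\/ $\E^S/\Isom$. The set\/ $\delta(\E^S/\Isom)$ is semi-algebraic, and an open dense subset of it is a Lagrangian submanifold of\/ $M$.}

\pt{Proof.} The rank of $\rho$ is constant near $\E^S$. Hence $X:=\E^S/\E$ is a manifold whose tangent spaces are the Zariski tangent spaces $Z_q$. By Proposition 5.1, the map $\delta:X\to\Pi$ has constant rank $k$, and so every point of $X$ has arbitrarily small neighbourhoods whose images are Lagrangian submanifolds of $\Pi$.

Put $Y:=\delta(X)$. The collinear polygons form a finite union $C\subset\Pi$ of $2$-spheres. As $k\geqslant3$, none of the above Lagrangian submanifolds lies in $C$. Therefore $X\smallsetminus\delta^{-1}(C)$ is open and dense in $X$, and $Y\smallsetminus C$ is open and dense in $Y$. The first assertion now follows from Corollary 5.2.

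By 5.3, the set $Y$ is semi-algebraic of dimension at most $k$, and the points of $Y\smallsetminus C$ near which $Y$ is a submanifold form an open dense subset $Y_0$. Through each point of $Y_0$ passes a $k$-dimensional Lagrangian submanifold contained in $Y$. By dimension it coincides with $Y_0$ near that point, so $Y_0$ is Lagrangian in $\Pi$. The compact group $G$ preserves $Y_0$ and acts on it freely. Hence $Y_0/G$ is a submanifold of $M$ of dimension $k-3$ on which $\omega$ vanishes, and it is open and dense in $Y/G=\delta(\E^S/\Isom)$. Finally, $Y/G$ is semi-algebraic: it is the image of $Y$ under the polynomial map that lists the inner products and triple products of the sides.\done

\sect{6.~An application to Kenyon's problem}

Kenyon asked whether every closed polygon with unit sides bounds a {\it dome}, that is, a polyhedral surface made of unit equilateral triangles. Glazyrin and Pak \cite{GP} showed that the answer is no. For completeness we include the measure-theoretic argument, which was proposed by Agol and carried out in \cite{AK}.

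\pt{6.1.~Theorem {\rm(\cite{AK})}.} {\sl For\/ $k\geqslant4$, the\/ $k$-gons with unit sides that bound orientable domes form a set of measure zero in\/ $M$.}

\pt{Proof.} There are countably many combinatorial types of domes, so it suffices to treat one type $S$. Vectors tangent to a submanifold of $\E^S/\E$ are Zariski tangent vectors. By Theorem 4.2, the map $\delta:\E^S/\E\to\Pi$ thus has rank at most $k$ on every such submanifold. By 5.3\,$(ii)$, its image has dimension at most $k<2k-3$, and so has measure zero in the manifold of noncollinear polygons. Being $G$-invariant, it projects to a set of measure zero in $M$.\done

\end{document}
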